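\documentclass[nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\dlr}{\overset{\leftrightarrow}{\partial}}

\begin{document}

\title{Composite Dark Matter From Dynamically Broken Lepton Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing theories of gauged lepton number break $U(1)_L$ with an elementary scalar, which leaves the breaking scale and the dark matter mass as independent inputs. We show that this scalar can be removed. If the leptons which cancel the anomalies are doublets of a confining $SU(2)$, their condensate breaks $U(1)_L$ at a scale set by dimensional transmutation. We minimize the one-loop potential globally on $SU(8)/Sp(8)$ and obtain a necessary and sufficient condition for the electroweak symmetry to survive. It requires $g_L<0.38$. Whenever it holds, the lightest stable hadron is an electroweak singlet pseudo-Goldstone boson whose mass is a fixed multiple of the $Z_L$ mass. For generic charges a discrete gauge symmetry makes this particle absolutely stable. We compute its leading order annihilation cross section in closed form. For benchmark couplings the thermal abundance gives a dark matter mass of $4.5$--$9$~TeV and $M_{Z_L}/g_L=10$--$15$~TeV, consistent with LEP and LZ.
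\end{abstract}

\maketitle

\section{Introduction}

The standard model (SM) explains neither the existence of dark matter (DM) nor its stability. It also conserves lepton number only by accident. The two issues become linked if lepton number is gauged~\cite{Foot,FW,DFW}, because the anomalies of $U(1)_L$ demand new fermions and the lightest of these can be stable. Schwaller, Tait and Vega-Morales (STV)~\cite{STV} showed that two exotic lepton generations of opposite chirality, together with a scalar $\Phi$ of lepton number three, give a viable thermal relic. They left open how the multi-TeV expectation value of $\Phi$ could arise naturally.

Later work has reduced the fermion content~\cite{FOP,FP24}, added mechanisms for neutrino mass~\cite{Debnath,Scoto}, and refined the cosmology~\cite{Madge,FMP}. To our knowledge all of these theories keep at least one elementary scalar to break $U(1)_L$. They therefore have a second hierarchy problem. The DM mass is a free parameter, and the DM is neutral only for a chosen ordering of the masses.

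Here we let the anomaly-canceling leptons break the symmetry themselves. We place the two exotic generations in doublets of a confining hypercolor group $SU(2)_H$ and discard $\Phi$. Its mass parameter, two quartics and three Yukawa couplings are traded for one asymptotically free gauge coupling. The breaking scale is then natural, the neutrality of the DM is derived, and the DM mass is tied to that of the new gauge boson $Z_L$.

Several ingredients have precedents. The competition between electroweak and axial $U(1)$ forces in aligning a condensate goes back to Refs.~\cite{Peskin,GK}, and diquark Goldstone DM appears in Ref.~\cite{Ryttov}. In chiral dark sectors~\cite{Harigaya,Contino} a condensate breaks a $U(1)$ whose loops give mass to pion DM, but the SM fermions are neutral under that $U(1)$. A horizontal $SU(2)$ is broken by hypercolor in Ref.~\cite{Carvunis}. The closest construction is that of Chung~\cite{Chung}, in which the hyperfermions of an $SU(4)/Sp(4)$ composite Higgs model cancel the anomalies of third generation number and break it. That model has no DM candidate, and its vacuum is assumed. What is new here is the application to $U(1)_L$, the exact solution of its alignment problem, and the resulting DM sector.

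We make one dynamical assumption: $SU(2)$ gauge theory with four Dirac flavors confines and breaks $SU(8)\to Sp(8)$, as lattice studies indicate~\cite{Lattice}. We work at leading order in the chiral expansion and say so wherever a number is only an estimate.

Sec.~\ref{sec:model} constructs the model and determines its vacuum and spectrum. Sec.~\ref{sec:dm} treats the stability, abundance and detection of the DM. Sec.~\ref{sec:lhc} discusses colliders, and we conclude in Sec.~\ref{sec:conc}.

\section{The Model}
\label{sec:model}

The gauge group is $SU(2)_H\otimes SU(3)_c\otimes SU(2)_W\otimes U(1)_Y\otimes U(1)_L$. The last three couplings are $g$, $g_Y$ and $g_L$. The SM Higgs doublet $H$ is the only elementary scalar, and all interactions are renormalizable.

\subsection{Anomaly Cancellation}

The SM leptons, including three right-handed neutrinos, have $L=1$. We add left-handed hypercolor doublets with $(SU(2)_W,Y,L)$ charges
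\begin{align}
Q_1&=(2,0,L'), & R_1&=(1,\pm\tfrac12,-L'),\nonumber\\
Q_2&=(2,0,-L''), & R_2&=(1,\pm\tfrac12,L''),
\end{align}
where $R_k=(U_k,D_k)$ collects the two singlets. These are the STV generations with hypercharge shifted by $1/2$. All hypercolor singlets have integer electric charge. We define
\begin{equation}
s=L''-L',\qquad q=L''+L' .
\end{equation}

Within each generation the four flavors have lepton numbers $(x,x,-x,-x)$, and the hypercharges of $U_k$ and $D_k$ are opposite. Hence the $SU(2)_H^2L$, $SU(2)_H^2Y$, $L^3$, $YL^2$, gravitational and pure SM anomalies all vanish. Both $SU(2)$ factors have an even number of doublets. With $N$ hypercolors the two remaining anomalies, including the SM contribution, are
\begin{equation}
{\cal A}(SU(2)_W^2L)=-{\cal A}(Y^2L)=\tfrac32-\tfrac12 Ns .
\end{equation}
The theory is therefore anomaly free for $s=3/N$, which for us is
\begin{equation}
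s=3/2 .
\end{equation}
The charge $q$ is free. We take $q\neq0,\pm s$, so that no fermion mass term is allowed. Exchanging the generations reverses $q$, so we may take $q>0$.

\subsection{Gauge Sector}

The condensate of the eight flavors is an antisymmetric unitary matrix $\Sigma$ of fixed Pfaffian. With $\|M\|^2=\Tr M^\dagger M$, its Lagrangian including one gauge boson exchange is~\cite{Peskin}
\begin{align}
{\cal L}&=\frac{F^2}{8}\left[\|D_\mu\Sigma\|^2-C\,W(\Sigma)\right],\label{eq:L}\\
W&=\sum_A g_A^2\,\|T^A\Sigma+\Sigma T^{AT}\|^2 ,
\end{align}
where $T^A$ runs over the generators of $SU(2)_W\otimes U(1)_Y\otimes U(1)_L$. In this normalization QCD has $F=92$~MeV and $m_{\pi^+}^2-m_{\pi^0}^2=e^2C$.

The constant $C$ is an integral over the difference of the vector and axial current correlators~\cite{Das}. Witten's inequality shows that it is positive in a vector-like theory with positive measure~\cite{Witten}, such as ours. We write $C=cF^2$. In QCD $c=1.6$. Saturating the integral with one vector and one axial resonance gives
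\begin{equation}
C=\frac{3}{16\pi^2}\frac{m_V^2m_A^2}{m_A^2-m_V^2}\ln\frac{m_A^2}{m_V^2}.
\end{equation}
The two-flavor $SU(2)$ lattice values $m_V\simeq13.1F$ and $m_A\simeq14.5F$~\cite{Arthur} then give $c\simeq3.6$. We use $c=2$--$4$ in numerical examples. Only the sign of $C$ matters for the vacuum and for the ordering of the Goldstone masses.

\subsection{Global Symmetries and Breaking L}
\label{sec:vac}

The condensate could pair $Q$ with $R$, as in technicolor, and break the electroweak symmetry at the scale $F$. We need instead
\begin{equation}
\Sigma_{Q_1Q_2}=e^{i\beta}\epsilon,\quad
\Sigma_{U_1D_2}=e^{i\gamma_1},\quad
\Sigma_{D_1U_2}=-e^{i\gamma_2},
\label{eq:torus}
\end{equation}
with all other independent entries zero. Here $\epsilon=i\sigma_2$, and $2\beta+\gamma_1+\gamma_2=0$ fixes the Pfaffian. Define $g_E^2=(3g^2+g_Y^2)/4$. We now prove that \emph{the global minima of $W$ are exactly the configurations (\ref{eq:torus}) if and only if}
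\begin{equation}
g_L^2\,\max\{s^2,\;2s^2-(q-s)^2\}<g_E^2 .
\label{eq:align}
\end{equation}
\emph{If the inequality is strictly reversed, every global minimum breaks $SU(2)_W$.}

First note that $W=\Tr\Sigma^\dagger{\cal C}\Sigma$, where the Casimir operator ${\cal C}$ multiplies a component of $\Sigma$ with isospin $j$, hypercharge $Y$ and lepton number $L$ by $g^2j(j+1)+g_Y^2Y^2+g_L^2L^2$. Divide $\Sigma$ into $2\times2$ blocks labeled by $I,J\in\{Q_1,R_1,Q_2,R_2\}$, and let $p_{IJ}=\|\Sigma_{IJ}\|^2$. Antisymmetry and unitarity give
\begin{equation}
p_{IJ}=p_{JI}\geq0,\qquad \sum_Jp_{IJ}=2 .
\label{eq:stoch}
\end{equation}
The smallest eigenvalues $k_{IJ}$ of ${\cal C}$ in the blocks are
\begin{align}
k_{Q_1Q_1}=k_{R_1R_1}&=(q-s)^2g_L^2,\nonumber\\
k_{Q_2Q_2}=k_{R_2R_2}&=(q+s)^2g_L^2,\nonumber\\
k_{Q_1Q_2}=k_{R_1R_2}&=s^2g_L^2,\nonumber\\
k_{Q_1R_1}=k_{Q_2R_2}&=g_E^2,\nonumber\\
k_{Q_1R_2}=k_{Q_2R_1}&=g_E^2+q^2g_L^2 .
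\end{align}
Thus $W\geq\sum k_{IJ}p_{IJ}$. Equality holds precisely when $\Sigma_{Q_1Q_2}$ has no triplet part and $\Sigma_{R_1R_2}$ has no hypercharged part.

Let $e_1=\min\{(q-s)^2g_L^2,g_E^2\}$ and $e_2=\min\{(q+s)^2g_L^2,g_E^2\}$. Since $(q-s)^2+(q+s)^2>2s^2$, Eq.~(\ref{eq:align}) is equivalent to
\begin{equation}
e_1+e_2>2s^2g_L^2 .
\label{eq:e}
\end{equation}
If this holds, choose $u_k<e_k/2$ with $u_1+u_2=s^2g_L^2$, and assign $u_k$ to both $Q_k$ and $R_k$. Then $k_{IJ}\geq u_I+u_J$, with equality only for the blocks $Q_1Q_2$ and $R_1R_2$. (For $Q_1R_2$ and $Q_2R_1$ use $g_E^2>s^2g_L^2$.) By Eq.~(\ref{eq:stoch}),
\begin{equation}
W\geq\sum_{IJ}(u_I+u_J)\,p_{IJ}=8s^2g_L^2 .
\label{eq:bound}
\end{equation}
The equality conditions select exactly Eq.~(\ref{eq:torus}).

For the converse, let each generation condense with itself. Generation $k$ can pair $Q_kQ_k$ and $R_kR_k$, or it can pair $Q_kR_k$. The better choice contributes $4e_k$ to $W$, and an overall phase restores the Pfaffian. If Eq.~(\ref{eq:e}) fails, this configuration has $W=4(e_1+e_2)\leq8s^2g_L^2$, so Eq.~(\ref{eq:torus}) is not the set of minima. Finally, an $SU(2)_W$ invariant $\Sigma$ has no $QR$ blocks. The argument above with $g_E^2\to\infty$ shows that it obeys Eq.~(\ref{eq:bound}) for any $g_L$. It cannot be a minimum when Eq.~(\ref{eq:e}) is strictly reversed, which completes the proof.

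With $g=0.63$ and $g_Y=0.37$ at these scales, $g_E^2=0.332$ and Eq.~(\ref{eq:align}) requires
\begin{equation}
g_L<\tfrac23\,g_E=0.38 .
\end{equation}
For $q\geq3$ this is also sufficient.

The vacuum (\ref{eq:torus}) breaks $L$ by $3/2$ units. The kinetic term gives
\begin{equation}
M_{Z_L}=g_Lv_L,\qquad v_L=\sqrt2\,sF=\frac{3}{\sqrt2}F .
\label{eq:MZ}
\end{equation}
It is useful to write the lepton number of the hyperfermions as
\begin{equation}
L=\tfrac12\,(qX-sA).
\end{equation}
Here $A=+1$ on $Q_k$ and $-1$ on $R_k$, while $X=+1$ on $Q_1,R_2$ and $-1$ on $Q_2,R_1$. The condensate breaks $A$ and preserves $X$.

Let $\Sigma_0$ be the vacuum with vanishing phases. Because $\|\Sigma\|^2=8$ and ${\cal C}\Sigma_0=s^2g_L^2\Sigma_0$, the potential to quadratic order is $(CF^2/8)\,\Tr\delta\Sigma^\dagger({\cal C}-s^2g_L^2)\delta\Sigma$. A Goldstone boson has equal weight in a block and in the block of the condensate partners. Its $m^2/C$ is therefore the average of the two eigenvalues of ${\cal C}$, minus $s^2g_L^2$. Table~\ref{tab:spec} lists the result. The fields $a$ and $\pi_R^\pm$ form a triplet $\pi_R$ of the global $SU(2)_R$ which rotates $U_k$ into $D_k$.

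\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Field & Content & $(SU(2)_W,Y)$ & $X$ & $m^2/C$\\ \hline
$S_Q$ & $Q_1Q_1$ & $(1,0)$ & 2 & $q^2g_L^2$\\
$S_R$ & $R_2R_2$ & $(1,0)$ & 2 & $q^2g_L^2$\\
$\chi$ & $Q_1R_2$ & $(2,\pm\frac12)$ & 2 & $g_E^2+(q^2-s^2)g_L^2$\\
$\Pi$ & $Q_kR_k$ & $2\times(2,\frac12)$ & 0 & $g_E^2-s^2g_L^2$\\
$\pi_L$ & $Q_1Q_2$ & $(3,0)$ & 0 & $2g^2$\\
$\pi_R^\pm$ & $R_1R_2$ & $(1,\pm1)$ & 0 & $g_Y^2$\\
$a$ & $R_1R_2$ & $(1,0)$ & 0 & $0$
\end{tabular}
\end{ruledtabular}
\caption{The 26 physical Goldstone bosons and their gauge-induced masses. The 27th is eaten by $Z_L$. The mass of $a$ comes from the Yukawa couplings.}
\label{tab:spec}
\end{table}

Under $SU(2)_W\otimes SU(2)_R$ both $\Pi$ and $\chi$ are complex four-vectors. It suffices to keep one component of each. We write $\Sigma=({\cal U}\otimes1_2)\Sigma_0$ with ${\cal U}=e^{iP}$. In the basis $(Q_1,R_2,Q_2,R_1)$,
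\begin{equation}
P=\frac1F\begin{pmatrix}
0&\Pi&\sqrt2S_Q&\chi\\
\Pi^*&0&\chi&\sqrt2S_R\\
\sqrt2S_Q^*&\chi^*&0&\Pi^*\\
\chi^*&\sqrt2S_R^*&\Pi&0
\end{pmatrix}.
\end{equation}
Omitting gauge fields and a constant, Eq.~(\ref{eq:L}) becomes
\begin{align}
{\cal L}={}&\frac{F^2}{4}\|\partial{\cal U}\|^2
-\frac{F^2}{16}\Big(m_\Pi^2\|[A,{\cal U}]\|^2+m_S^2\|[X,{\cal U}]\|^2\Big)\nonumber\\
&+\frac{CF^2qsg_L^2}{8}\,\Tr X({\cal U}A\,{\cal U}^\dagger-{\cal U}^\dagger A\,{\cal U}).
\label{eq:red}
\end{align}
Only the last term is odd in $P$. At cubic order its trace is $-i\sum X_i(A_j-A_k)P_{ij}P_{jk}P_{ki}$, which gives
\begin{align}
{\cal L}_3&=-\frac{i\sqrt2\,Cqsg_L^2}{F}\,\chi^*K+{\rm h.c.},\label{eq:cubic}\\
K&=\Pi^*S_Q-\Pi S_R .\nonumber
\end{align}

\subsection{Yukawa Sector}
\label{sec:yuk}

A massless $a$ or a stable $\pi_R^\pm$ would be fatal. Light singlet Goldstone bosons are a known obstacle for chiral sectors of this type~\cite{Contino}. Here the Higgs couplings solve both problems. The only allowed ones are
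\begin{equation}
{\cal L}\supset-y_1\,Q_1{\cal H}R_1-y_2\,Q_2{\cal H}R_2+{\rm h.c.},
\end{equation}
where ${\cal H}=(\tilde H,H)$. For simplicity we have given $U_k$ and $D_k$ equal couplings. Small values are technically natural.

These terms act as a mass matrix for the hyperfermions. For the real neutral Higgs component $h$, with $\langle h\rangle=v$, they give
\begin{equation}
{\cal L}_y=\sqrt2\,BF^2h\;{\rm Re}\,[\,y_1\,{\cal U}_{12}+y_2\,{\cal U}_{21}],
\end{equation}
where $B$ is the usual condensate parameter. Define $y_\pm=y_1\pm y_2^*$ and $\kappa=y_+/y_-$. A field rephasing makes $y_-$ real. Expanding,
\begin{align}
{\cal L}_y={}&-\sqrt2\,BFy_-h\,{\rm Im}\,\Pi\nonumber\\
&-Bh\,{\rm Re}\,[\,y_+(S_Q\chi^*+\chi S_R^*)]+\dots
\label{eq:Ly}
\end{align}
One composite doublet therefore mixes with the Higgs, as in Ref.~\cite{Antipin}:
\begin{equation}
\sqrt2\,{\rm Im}\,\Pi=-\theta h,\qquad \theta=BFy_-/m_\Pi^2 .
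\end{equation}
The mixing shifts the Higgs mass parameter by $-\theta^2m_\Pi^2$. We take $\theta m_\Pi\sim100$~GeV, so that this shift involves no tuning.

To restore $\pi_R$, rotate the $R$ flavors by $u=\exp(i\pi_R\cdot\tau/2F)$. The doublet source $y_-{\cal H}$ is then multiplied by
\begin{equation}
w=\frac{y_1u-y_2^*u^\dagger}{y_-}=1+\frac{i\kappa}{2F}\,\pi_R\cdot\tau+\dots
\label{eq:w}
\end{equation}
Integrating out the doublets has two consequences.

First, it generates the potential $-\frac12\theta^2m_\Pi^2|H|^2\,\Tr w^\dagger w$. Its dependence on $a$ is
\begin{equation}
V=-\tfrac12\theta^2m_\Pi^2\,(1-|\kappa|^2)\,|H|^2\cos(a/F).
\label{eq:Va}
\end{equation}
We take $|\kappa|<1$. Closing the Higgs line, with the $\Pi$ propagator kept in the loop, adds a logarithm:
\begin{equation}
m_a^2=\frac{\theta^2m_\Pi^2(1-|\kappa|^2)}{4F^2}
\left[v^2+\frac{m_\Pi^2}{4\pi^2}\ln\frac{\Lambda^2}{m_\Pi^2}\right].
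\end{equation}
Here $\Lambda\sim m_V$ absorbs an unknown low energy constant. No massless scalar remains.

Second, the doublet kinetic term mixes $\partial\pi_R$ with the Higgs current. The redefinition ${\cal H}\to{\cal H}\exp(i\lambda\pi_R\cdot\tau/2F)$, with $\lambda=\theta^2\,{\rm Re}\,\kappa$, removes this mixing and moves $\pi_R$ into the SM Yukawa couplings. It follows that
\begin{align}
\Gamma(a\to\tau^+\tau^-)&\simeq\frac{\lambda^2m_\tau^2m_a}{32\pi F^2},\nonumber\\
\Gamma(\pi_R^+\to t\bar b)&\simeq\frac{3\lambda^2m_t^2m_{\pi_R^\pm}}{32\pi F^2}.
\end{align}
The triplet $\pi_L$ decays in the same way. The doublet ${\rm Im}\,\Pi$ decays through its mixing with $H$. The doublet ${\rm Re}\,\Pi$ decays to $\pi_RH$ through the ${\rm Im}\,\kappa$ term of Eq.~(\ref{eq:w}).

As an illustration take $\theta=0.02$, $\kappa=(1+i)/2$ and the $c=3$ spectrum of Table~\ref{tab:bench} below. Then $m_a\sim10$~GeV, $\tau_a\lesssim2\times10^{-9}$~s and $\tau_{\pi_R^\pm}\sim10^{-16}$~s. All of these states disappear long before nucleosynthesis. The Yukawa corrections to the other squared masses are negligible.

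\subsection{Experimental Constraints}
\label{sec:constr}

Four-lepton contact interactions at LEP~II require $v_L>7$~TeV~\cite{FMP}, or $F>3.3$~TeV. The condensate is an electroweak singlet, so its effects on precision observables decouple.

The unbroken transformation $e^{4\pi iL/3}$ acts as a $Z_3$ on the SM leptons. The neutrinos are therefore Dirac particles, as in the STV model, and $Z_L$ thermalizes their right-handed components. The Planck limit $\Delta N_{\rm eff}<0.285$ then requires $v_L>9$--$10$~TeV~\cite{FMP}, which our benchmarks satisfy. They do not satisfy the tighter limit $\Delta N_{\rm eff}<0.17$ from ACT~\cite{ACT} in a standard thermal history. This tension is shared by multi-TeV $U(1)_L$ models with thermalized Dirac neutrinos, and dynamical breaking does not remove it. It would call for entropy production after the right-handed neutrinos decouple.

\subsection{Possible Extensions}

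Hypercolor may be replaced by $Sp(N)$ for any even $N$. The coset is unchanged, and Eq.~(\ref{eq:align}) and Table~\ref{tab:spec} hold with $s=3/N$. The negative shift $-\theta^2m_\Pi^2$ could also serve as the trigger of electroweak symmetry breaking in a Lagrangian with no mass parameter at all. We do not pursue this here.

\section{Dark Matter}
\label{sec:dm}

We first identify the stable state, then compute its annihilation rate and its scattering on nuclei.

\subsection{DM Candidate and Stability}

Every renormalizable interaction conserves $X$, and $X$ has no anomaly under either $SU(2)$. The baryons of $SU(2)_H$ are diquarks, and the lightest of them are the Goldstone bosons $S_Q$, $S_R$ and $\chi$. Table~\ref{tab:spec} gives
\begin{equation}
m_\chi^2=m_S^2+m_\Pi^2 .
\label{eq:sum}
\end{equation}
Eq.~(\ref{eq:align}) implies $m_\Pi^2>0$. \emph{The condition which preserves the electroweak symmetry thus also makes the stable state an electroweak singlet.} Its mass obeys
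\begin{equation}
m_S=\sqrt c\;q\,g_LF,\qquad \frac{m_S}{M_{Z_L}}=\frac{\sqrt{2c}}{3}\,q .
\label{eq:ratio}
\end{equation}

The gauge transformation $e^{4\pi iL}$ leaves the condensate and every SM field invariant. It multiplies $S_{Q,R}$ by $e^{4\pi iq}$. If $2q$ is not an integer, no operator of any dimension can make the DM decay.

Higher orders split $S_Q$ from $S_R$ by a relative amount which we estimate as $cg^2/16\pi^2\sim1\%$. The heavier singlet then decays to the lighter one through an off-shell Higgs boson, in roughly $10^{-7}$~s for a splitting of 50~GeV. This decay conserves the number of DM particles. We treat the two as degenerate during freeze-out.

\subsection{Annihilation Channels}

We now compute all tree-level $s$-wave channels from Eq.~(\ref{eq:L}), neglecting $v$, $\theta$ and $m_a$. At threshold $\sigma v=|{\cal M}|^2\beta_f/(32\pi m_S^2)$, halved for identical final particles. Here $\beta_f=(1-m_f^2/m_S^2)^{1/2}$ for an open channel and zero otherwise.

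\emph{Triplets.} The doublets are odd under $R_k\to-R_k$, so they do not enter tree amplitudes without external doublets. Setting them to zero leaves a $4\times4$ block for the $Q$ flavors and another for the $R$ flavors. Each is a phase times a point of $SU(4)/Sp(4)=S^5$. The one independent phase is eaten by $Z_L$.

On the $R$ sphere use Cartesian coordinates $\varphi$, with $\varphi^2=2|S_R|^2+\pi_R^2$ and sixth component $(F^2-\varphi^2)^{1/2}$. The potential is exactly quadratic in $\varphi$. The only quartic scalar vertex is $(\partial_\mu\varphi^2)^2/8F^2$. No gauge boson couples to both $S_R$ and $\pi_R$. Hence
\begin{equation}
{\cal M}(S_RS_R^*\to aa)={\cal M}(S_RS_R^*\to\pi_R^+\pi_R^-)=\frac{4m_S^2}{F^2}.
\end{equation}
The $Q$ sphere gives the same amplitude for $S_QS_Q^*\to\pi_L\pi_L$. Amplitudes connecting scalars on different spheres vanish.

\emph{Gauge bosons.} In the same coordinates each singlet is a minimally coupled scalar of charge $q$. For $SS^*\to Z_LZ_L$ the two transverse amplitudes have magnitude $2q^2g_L^2$. The longitudinal one has magnitude $2q^2g_L^2\rho/(2-\rho)$, with $\rho=M_{Z_L}^2/m_S^2$. Thus
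\begin{equation}
\sigma v=\frac{q^4g_L^4\,f}{8\pi m_S^2},\qquad
f=\beta_{Z_L}\left[1+\frac{\rho^2}{2(2-\rho)^2}\right].
\end{equation}

\emph{Doublets.} The quartic terms of Eq.~(\ref{eq:red}) follow from
\begin{align}
\|\partial{\cal U}\|^2&=\|\partial P\|^2-\tfrac1{12}\|[P,\partial P]\|^2+\dots,\nonumber\\
\|[T,{\cal U}]\|^2&=\|[P,T]\|^2-\tfrac1{12}\|[P,[P,T]]\|^2+\dots
\end{align}
Split $P=P_S+P_\Pi$. Then $[P_S,A]=[P_\Pi,X]=0$ and $\|[P_S,P_\Pi]\|^2=8|K|^2/F^4$, so that
\begin{align}
{\cal L}_4&=\frac{1}{6F^2}\Big[(m_S^2+m_\Pi^2)|K|^2-|K_\mu|^2\Big],\\
K_\mu&=S_Q\dlr_\mu\Pi^*-S_R\dlr_\mu\Pi .\nonumber
\end{align}
We have dropped terms containing $S^*\dlr S$, which vanish at threshold.

Consider $S_Q(p_1)S_Q^*(p_2)\to\Pi(k_1)\Pi^*(k_2)$. The term $-|K_\mu|^2$ contributes $(p_1+k_1)\cdot(p_2+k_2)=5m_S^2-m_\Pi^2$, so the contact amplitude is $m_S^2/F^2$. There is also $\chi$ exchange through Eq.~(\ref{eq:cubic}). At threshold $t=m_\Pi^2-m_S^2$, and Eq.~(\ref{eq:sum}) gives $m_\chi^2-t=2m_S^2$. This diagram adds $Cs^2g_L^2/F^2$. The total is
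\begin{equation}
{\cal M}_\Pi=\frac{m_S^2}{F^2}\left(1+\frac{s^2}{q^2}\right).
\end{equation}
The amplitude for $S_RS_R^*$ is the same. Since both vertices are built from $K$, the mixed process $S_QS_R^*\to\Pi\Pi$ has amplitude $-2{\cal M}_\Pi$. Each of these occurs for four components of $\Pi$.

Annihilation into leptons through $Z_L$, which dominates in the STV model, is $p$-wave here and negligible away from the $Z_L$ pole.

\subsection{Relic Abundance}

Combining Eqs.~(\ref{eq:cubic}) and (\ref{eq:Ly}), the doublet $\chi$ couples to $S_Qh$ with strength
\begin{equation}
\frac{\theta}{F}\left(\tfrac12\kappa m_\Pi^2-Cqsg_L^2\right),
\end{equation}
and to $S_Rh$ with $\kappa\to\kappa^*$. For the illustration of Sec.~\ref{sec:yuk} its width is a few MeV. At $T=m_S/25$ its decays and inverse decays convert $S_Q$ into $S_R$ at a rate of order $10^{-5}$~GeV, compared with a Hubble rate of $10^{-13}$~GeV. The annihilation products stay in equilibrium with the SM through their decays and through Eq.~(\ref{eq:Va}), at rates of order $10^{-9}$~GeV or more.

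The standard treatment of coannihilation~\cite{Griest} therefore applies. We average over the 16 ordered pairs formed from $S_Q$, $S_R$ and their antiparticles. In units of $m_S^2/32\pi F^4$, and with $\zeta=(1+s^2/q^2)^2\beta_\Pi$, the nonzero values of $\sigma v$ are
\begin{align}
S_RS_R^*\ \text{(2 pairs)}:&\quad 8+16\beta_{\pi_R^\pm}+4\zeta+4f/c^2,\nonumber\\
S_QS_Q^*\ \text{(2 pairs)}:&\quad 24\beta_{\pi_L}+4\zeta+4f/c^2,\nonumber\\
S_QS_R^*,\ S_RS_Q^*\ \text{(4 pairs)}:&\quad 8\zeta .
\end{align}
The effective cross section is
\begin{align}
\langle\sigma v\rangle&=\frac{m_S^2}{32\pi F^4}\,{\cal N},\nonumber\\
{\cal N}&=1+2\beta_{\pi_R^\pm}+3\beta_{\pi_L}+3\zeta+\frac{f}{c^2}.
\label{eq:sv}
\end{align}
This neglects the thermal population of $\chi$, which is $0.5\%$ of that of the singlets in the benchmark below.

Both ${\cal N}$ and $m_S/F$ are independent of $F$. The observed abundance requires $\langle\sigma v\rangle\simeq2\times10^{-9}~{\rm GeV}^{-2}$~\cite{Steigman}, and so it fixes the scale:
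\begin{equation}
F\simeq2.23~{\rm TeV}\times q\,g_L\sqrt{c\,{\cal N}} .
\label{eq:F}
\end{equation}

As a benchmark we take
\begin{equation}
q=\tfrac{13}{4},\qquad g_L=0.2 ,
\label{eq:bm}
\end{equation}
that is $L'=7/8$ and $L''=19/8$. Eq.~(\ref{eq:align}) holds, and $e^{4\pi iL}$ is an exact $Z_2$ under which the DM is odd. We find $\beta_{\pi_R^\pm}=0.82$, $\beta_{\pi_L}=0$ and $\beta_\Pi=0.65$, so that ${\cal N}=5.53+f/c^2$. The results are in Table~\ref{tab:bench}. No resonance or mass degeneracy is tuned. The one-loop coefficient for $g_L$ is $b=8+\frac83(q^2+s^2)=42$. Its Landau pole, at $F\exp(8\pi^2/bg_L^2)\simeq Fe^{47}$, lies above the Planck scale.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
$c$ & 2 & 3 & 4\\ \hline
${\cal N}$ & 5.75 & 5.63 & 5.59\\
$F$ [TeV] & 4.9 & 6.0 & 6.9\\
$m_S$ [TeV] & 4.5 & 6.7 & 8.9\\
$M_{Z_L}$ [TeV] & 2.1 & 2.5 & 2.9\\
$v_L$ [TeV] & 10.4 & 12.6 & 14.5\\
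$m_\Pi$ [TeV] & 3.4 & 5.1 & 6.7\\
$m_{\pi_R^\pm}$ [TeV] & 2.6 & 3.8 & 5.1\\
$\sigma_n$ [$10^{-47}\,{\rm cm}^2$] & 4 & 2 & 1\\
LZ limit [$10^{-47}\,{\rm cm}^2$] & 14 & 20 & 27
\end{tabular}
\end{ruledtabular}
\caption{Thermal solutions for the benchmark (\ref{eq:bm}). The nucleon cross section assumes that the kinetic mixing vanishes at 10~TeV. The LZ limits are approximate.}
\label{tab:bench}
\end{table}

The annihilation energy $2m_S=(1.8\text{--}2.6)F$ is well below the vector resonances. Even so, $s$-wave rescattering can be sizable, and we estimate that higher orders may change Eq.~(\ref{eq:sv}) by up to a factor of two. This corresponds to $40\%$ in $F$ and can be compensated by changing $g_L$.

\subsection{Direct and Indirect Detection}

The singlets have no tree-level coupling to the $Z$. Their Higgs portal coupling is of order $\theta^2m_\Pi^2/F^2$ and gives a nucleon cross section of order $10^{-53}~{\rm cm}^2$. The leading effect is instead the mixing of $Z_L$ with the photon through SM lepton loops~\cite{Kopp}. The hyperfermions do not contribute to it, because an $SU(2)_R$ rotation reverses their hypercharge and leaves $L$ fixed.

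Let the running kinetic mixing vanish at the scale $\mu_0$. The vector coupling of the DM to protons is then
\begin{equation}
f_p=\frac{\alpha\,q\,\ell}{3\pi v_L^2},\qquad
\ell=\sum_{i=e,\mu,\tau}\ln\frac{\mu_0^2}{\bar m_i^2}.
\end{equation}
Here $\bar m_i$ is the lepton mass, except that the momentum transfer sets $\bar m_e\simeq20$~MeV. On xenon the equivalent cross section per nucleon is
\begin{equation}
\sigma_n=\left(\frac{54}{131}\right)^2\frac{m_p^2f_p^2}{\pi}.
\end{equation}
For $\mu_0=10$~TeV we have $\ell=66$, which gives the values in Table~\ref{tab:bench}. At these masses the LZ limit is approximately $3\times10^{-47}~{\rm cm}^2\times m_S/{\rm TeV}$~\cite{LZ}. It allows $|\ell|$ up to about 120 for $c=2$ and about 320 for $c=4$. No cancellation in the kinetic mixing is needed, and the signal is a factor of roughly 3 to 25 below the present limit.

Annihilation in halos today is $s$-wave. It proceeds at a rate within a factor of a few of the thermal value and produces cascades of heavy SM particles. At masses of several TeV this is a target for Cherenkov telescopes.

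\section{LHC Phenomenology and Constraints}
\label{sec:lhc}

The new charged states are colorless and heavier than 2.5~TeV in Table~\ref{tab:bench}. The $Z_L$ couples to quarks only through kinetic mixing. Neither is constrained by present LHC data. In contrast to the STV model there is no singlet Higgs partner, and the $h\to\gamma\gamma$ rate is essentially that of the SM. Eq.~(\ref{eq:Va}) induces $h\to aa$, with a branching ratio of order $10^{-5}$ for the illustration of Sec.~\ref{sec:yuk}.

The most direct test is at a lepton collider, where $v_L=10$--$15$~TeV is within about a factor of two of the LEP bound on contact interactions. If the spectrum can be measured, it must satisfy Eq.~(\ref{eq:sum}) and
\begin{equation}
m_\Pi^2=\tfrac38m_{\pi_L}^2+\tfrac14m_{\pi_R^\pm}^2-\tfrac{c}{2}M_{Z_L}^2 .
\end{equation}
A $Z_L$ with $g_L$ significantly above $0.38$ would exclude the model.

\section{Conclusions/Outlook}
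\label{sec:conc}

Gauged lepton number does not need a new elementary scalar. The leptons which cancel its anomalies can break it by condensing, at a scale which is natural for the same reason as that of QCD. Given the standard pattern of chiral symmetry breaking, we have solved the one-loop alignment problem exactly. The resulting condition, Eq.~(\ref{eq:align}), bounds the lepton gauge coupling and ensures that the stable hadron is a singlet.

The DM mass is no longer an independent parameter. Eq.~(\ref{eq:ratio}) relates it to $M_{Z_L}$, and Eq.~(\ref{eq:F}) determines the breaking scale from the relic density, in terms of $q$, $g_L$ and one constant of the strong dynamics. The price is an additional non-Abelian gauge factor.

A four-flavor lattice calculation of $c$ and a next-to-leading order treatment of the annihilation would sharpen these predictions. The hierarchy problem of the SM Higgs itself is not solved, and the dark radiation associated with Dirac neutrinos remains the most pressing constraint.

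\end{document}
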